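\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Short range dispersal and a cosine barrier]{Short range dispersal in a nonlocal Fisher-KPP equation: a proof with one cosine barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Brasseur's theorems on the equation
$$ \frac{1}{\eps^m}(J_\eps\ast u-u)+u(a-u)=0\text{ in }\R^N, $$
where $0\leq m<2$: for small $\eps$ it has exactly one bounded positive solution, and this solution tends to $a^+$ as $\eps\to0^+$. A single explicit function, a product of truncated cosines, controls the solution from below, from above and at infinity. The argument gives uniform convergence, and it needs neither a moment of $J$ of order greater than $N$ nor any Besov regularity of $a^+$. We also determine exactly the radial kernels for which the result holds.
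\end{abstract}

\subjclass[2020]{45G10, 35B25, 92D25}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Biological context}
Consider a population which grows logistically, with an intrinsic rate $a(x)$, and whose members move by jumps of typical length $\eps$. In the \emph{dispersal budget} model of Hutson, Martinez, Mischaikow and Vickers \cite{Hutson}, a jump $y$ costs $|y|^m$ and the total expense is prescribed, so that jumps occur at a rate proportional to $\eps^{-m}$. The equilibria then solve
\begin{equation}\label{KPP}
\frac{1}{\eps^m}(J_\eps\ast u-u)+u(a-u)=0\text{ in }\R^N,
\end{equation}
where $J_\eps(y)=\eps^{-N}J(y/\eps)$ is the law of a jump. The ecological niche is supposed to be nonempty and bounded:
\begin{equation}\label{HYP:a}
a\in C(\R^N)\cap L^\infty(\R^N),\qquad a^+\not\equiv0,\qquad \limsup_{|x|\to\infty}a(x)<0.
\end{equation}
The question we are concerned with is this one:
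\begin{center}
\emph{Does a population making frequent short jumps fill its whole niche?}
\end{center}

It was raised by Berestycki, Coville and Vo \cite{BCV}. For $0\leq m<2$, compactly supported $J$ and smooth $a$, they used the generalized principal eigenvalue to construct a positive solution when $\eps$ is small, and they obtained the limit equation $v(a-v)=0$. That equation does not say which part of the niche is occupied. Su, Li and Yang \cite{SLY} reached the same limit equation for the Neumann problem. For time-periodic problems in bounded domains, uniform convergence is proved in \cite{SV,SLLY} when the population can persist at every point in the absence of dispersal, a situation which \eqref{HYP:a} rules out.

Brasseur \cite{Br} answered the question by identifying the limit as $a^+$. His is the only proof known to us, and our purpose is to give a simpler one.

\subsection{Assumptions and main result}
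Our hypotheses on the kernel are the standing ones of \cite{Br}, namely
\begin{gather}
J\in L^1(\R^N)\text{ is a radial probability density},\label{HYP:J}\\
\int_{\R^N}J(y)|y|^m\dd y<\infty.\label{HYP:m}
\end{gather}
Under \eqref{HYP:a}--\eqref{HYP:m}, \cite[Theorem 1.1]{Br} provides, for small $\eps$, a unique minimal positive solution $u_\eps\in C_0(\R^N)$, which satisfies $\liminf_{\eps\to0^+}u_\eps\geq a^+$ everywhere. If $J$ also has a finite moment of some order $\beta>N$, then \cite[Theorem 1.3]{Br} adds that $u_\eps$ is integrable, that it is the only bounded positive solution, and that $u_\eps\to a^+$ almost everywhere provided $a^+$ lies in the Besov space $\mathring{B}^m_{1,\infty}(\R^N)$. The following statement contains both theorems.

\begin{theo}\label{THEO}
Suppose that $0\leq m<2$ and that \eqref{HYP:a}--\eqref{HYP:m} hold. For every sufficiently small $\eps>0$, equation \eqref{KPP} has exactly one nontrivial nonnegative solution $u_\eps\in L^\infty(\R^N)$. This solution is positive, it belongs to $L^1\cap C_0(\R^N)$, and
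$$ \lim_{\eps\to0^+}\ \sup_{\R^N}|u_\eps-a^+|=0. $$
\end{theo}

\begin{remark}
Thus the two extra hypotheses, whose necessity is discussed in \cite[Remark 1.4]{Br}, can both be dropped. In \cite{Br} minimality is proved among bounded solutions, where it follows from uniqueness; for unbounded solutions, see Remark~\ref{RE:MIN}. In the Appendix, which is not needed for the proof, we replace \eqref{HYP:m} by a necessary and sufficient condition.
\end{remark}

\subsection{Strategy of proof}
The central task is to find a compactly supported function $\varphi\geq0$ such that $\eps^{-m}(J_\eps\ast\varphi-\varphi)\geq-o(1)\varphi$. Taylor's formula does not suffice, because the error must be small relative to $\varphi$ up to the edge of its support. In \cite[Lemma 3.1]{Br} this is achieved with a smoothed profile that is subharmonic near the edge; the edge, the interior and the tail of $J$ are then estimated separately. We observe that, for a product of truncated cosines,
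$$ J_\eps\ast\varphi\geq\Big(\int_{\R^N}J_\eps\,\varphi\Big)\varphi\quad\text{in all of }\R^N, $$
\emph{by the addition formula alone}.

A multiple of $\varphi$ is then a sub-solution, which gives the lower bound. Looking at a maximum point of $u+\|u\|_\infty\varphi$ gives the matching upper bound, and also the decay at infinity. This replaces the Besov estimates of \cite{Br}. Existence comes from the quadratic formula, iterated directly in $\R^N$, so no problem in a ball has to be solved. Uniqueness comes from one more maximum point, so no integrable super-solution has to be constructed.

Several ingredients are borrowed. In one dimension, truncated cosines are classical sub-solutions in the theory of spreading speeds, see Diekmann \cite{Di} and Weinberger \cite{We}; their product is the first Dirichlet eigenfunction of the Laplacian in a cube. Expressing $u$ in terms of $J_\eps\ast u$ is how continuity is obtained in \cite{BCV,Br}, and monotone iteration is standard. Lemma~\ref{LE:POS} is the usual strong maximum principle, proved along the lines of \cite[Lemma 2.1]{Br}. Lemma~\ref{LE:COMP} adapts to $\R^N$ the sweeping argument used on bounded sets in \cite[Section 6.3]{Cov} and \cite[Lemma 4.2]{Br}; the use of the sign of $a$ near infinity for such a purpose is familiar from local equations, see e.g. \cite{BR}. The only result that we use without proof, apart from basic integration theory, is Steinhaus' theorem: if $\Sigma\subset\R^N$ has positive Lebesgue measure, then $\Sigma-\Sigma$ is a neighborhood of the origin.

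\subsection{Notations}
We write $f^\pm=\max\{0,\pm f\}$, and $C_0(\R^N)$ stands for the continuous functions tending to $0$ at infinity. A solution in $L^\infty(\R^N)$ is only required to satisfy \eqref{KPP} almost everywhere, and is identified with its continuous representative when it has one. We put
$$ Lv:=\eps^{-m}(J_\eps\ast v-v),\qquad M:=\max_{\R^N}a>0,\qquad K:=\{a\geq0\}. $$
The set $K$ is compact, and $Lv\leq0$ at any global maximum point of $v$. For $r>0$ and $z\in\R^N$, we let $Q_r(z):=z+[-\pi r/2,\pi r/2]^N$.

From now on $0\leq m<2$, and \eqref{HYP:a} and \eqref{HYP:J} are in force. The moment condition \eqref{HYP:m} is used only in Step~2 of Subsection~\ref{SE:PROOF}; until then, $\eps>0$ is arbitrary.

\section{Preliminaries}

Once $J_\eps\ast u$ is frozen, \eqref{KPP} is a quadratic equation for $u(x)$. Accordingly, for a bounded measurable function $v\geq0$, we define
$$ Tv:=\frac12\left(a-\eps^{-m}+\sqrt{(a-\eps^{-m})^2+4\eps^{-m}J_\eps\ast v}\right). $$
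The map $T$ preserves order. The function $Tv$ is nonnegative and bounded, and it is continuous because the convolution of an $L^1$ function with an $L^\infty$ function is continuous.

\begin{lemma}\label{LE:T}
Every fixed point of $T$ solves \eqref{KPP}. At every point where $v>0$, the numbers $Tv-v$ and $Lv+v(a-v)$ have the same sign (positive, negative or zero).
\end{lemma}
\begin{proof}
At a given point, $Tv$ is the larger root of $s^2-(a-\eps^{-m})s-\eps^{-m}J_\eps\ast v$, and the smaller root $s_-$ is nonpositive. Both claims follow from the factorization
\[ Lv+v(a-v)=(Tv-v)(v-s_-).\qedhere \]
\end{proof}

\begin{lemma}[Strong maximum principle]\label{LE:POS}
A nontrivial nonnegative solution $u\in L^\infty(\R^N)$ of \eqref{KPP} has a positive continuous representative, which solves \eqref{KPP} everywhere.
\end{lemma}
\begin{proof}
Let $g:=J_\eps\ast u$ and let $Z$ be the closed set $\{g=0\}$. By \eqref{KPP},
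\begin{equation}\label{zero}
g=0\text{ almost everywhere on }\{u=0\}.
\end{equation}
The support $\Sigma$ of the measure $\mu=J_\eps(y)\dd y$ is symmetric and has positive Lebesgue measure. If $x\in Z$, then $u(x-y)=0$ for $\mu$-a.e. $y$. By \eqref{zero}, $g(x-y)=0$ for $\mu$-a.e. $y$, hence for all $y\in\Sigma$ by continuity. Applying this twice gives $Z+\Sigma-\Sigma\subset Z$, so $Z$ is open by Steinhaus' theorem. As $\int g=\int u>0$, we have $Z\neq\R^N$, and so $Z$ is empty.

Thus $Tu>0$ everywhere, and $u>0$ a.e. by \eqref{zero}. Lemma~\ref{LE:T} gives $u=Tu$ a.e., whence $Tu=T(Tu)$ everywhere. So $Tu$ is the required representative.
\end{proof}

\section{Construction of the barrier}

Let $c(t):=\cos t$ for $|t|\leq\pi/2$ and $c(t):=0$ otherwise. For $r>0$, set
$$ \varphi_r(x):=\prod_{i=1}^Nc\Big(\frac{x_i}{r}\Big),\qquad \lambda_{\eps,r}:=\frac{1}{\eps^m}\int_{\R^N}J(y)\min\Big\{1,\frac{\eps^2|y|^2}{r^2}\Big\}\dd y. $$
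The function $\varphi_r$ is continuous, vanishes outside $Q_r(0)$, and satisfies $0\leq\varphi_r\leq\varphi_r(0)=1$.

\begin{lemma}\label{LE:COS}
We have $L\varphi_r\geq-\lambda_{\eps,r}\,\varphi_r$ in $\R^N$.
\end{lemma}
\begin{proof}
For all real $s$ and $t$,
$$ \frac{c(s+t)+c(s-t)}{2}\geq c(s)\,c(t). $$
Indeed, the right-hand side vanishes unless $|s|,|t|<\pi/2$, and in that case the inequality follows from the addition formula, since $c\geq\cos$ on $[-\pi,\pi]$. Multiplying over the coordinates, we get
$$ \frac{1}{2^N}\sum_{\sigma\in\{-1,1\}^N}\varphi_r(x_1-\sigma_1y_1,\dots,x_N-\sigma_Ny_N)\geq\varphi_r(x)\,\varphi_r(y). $$
Integrate against $J_\eps(y)\dd y$. This measure is invariant under changes of sign of the coordinates, so $J_\eps\ast\varphi_r\geq\varphi_r\int J_\eps\varphi_r$, that is,
$$ L\varphi_r\geq-\frac{\varphi_r}{\eps^m}\int_{\R^N}J_\eps(y)(1-\varphi_r(y))\dd y. $$
Finally, $1-\varphi_r(y)$ is at most $1$, and also at most $\sum_i(1-c(y_i/r))\leq|y|^2/r^2$.
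\end{proof}

Although this is a sub-solution inequality, it also bounds solutions from above.

\begin{lemma}\label{LE:UP}
Let $u\geq0$ be a bounded continuous solution of \eqref{KPP} and let $S:=\sup u$. Then
\begin{equation}\label{upper}
u(z)\leq\max_{Q_r(z)}a^++\sqrt{S\lambda_{\eps,r}}\quad\text{for all }z\in\R^N\text{ and }r>0.
\end{equation}
Moreover, $u\in L^1\cap C_0(\R^N)$.
\end{lemma}
\begin{proof}
Let $w:=u+S\varphi_r(\cdot-z)$. Outside $Q_r(z)$ we have $w\leq S\leq w(z)$, so $w$ attains its global maximum at some $x_0\in Q_r(z)$. From $w(z)\leq w(x_0)$ we get $u(z)\leq u(x_0)$. From $Lw(x_0)\leq0$ and Lemma~\ref{LE:COS} we get
$$ u(x_0)\big(u(x_0)-a(x_0)\big)=Lu(x_0)\leq-S\,L\varphi_r(x_0-z)\leq S\lambda_{\eps,r}. $$
If $u(x_0)>a^+(x_0)$, the left-hand side is at least $(u(x_0)-a^+(x_0))^2$. So in all cases $u(x_0)\leq a^+(x_0)+\sqrt{S\lambda_{\eps,r}}$, and \eqref{upper} follows.

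Since $a^+$ has compact support, \eqref{upper} gives $\limsup_{|z|\to\infty}u(z)\leq\sqrt{S\lambda_{\eps,r}}$. By dominated convergence, $\lambda_{\eps,r}\to0$ as $r\to\infty$. Hence $u\in C_0(\R^N)$.

In particular, $E:=\{u>s\}$ is bounded for every $s>0$, and
$$ \int_Eu(u-a)=\int_ELu=\frac{1}{\eps^m}\int_E\int_{\R^N\setminus E}J_\eps(x-y)(u(y)-u(x))\dd y\dd x\leq0, $$
the integral over $E\times E$ being zero by symmetry. Letting $s\to0^+$, we find
\begin{equation}\label{integral}
\int_{\R^N}(u^2+a^-u)\leq\int_{\R^N}a^+u<\infty.
\end{equation}
As $a^-$ is bounded away from zero outside a ball, $u$ is integrable.
\end{proof}

\section{Existence, uniqueness and asymptotic analysis}

\subsection{A comparison principle}
We take the ratio of two solutions on the compact set $K$ only, so that their rates of decay play no role.

\begin{lemma}\label{LE:COMP}
If $u$ and $v$ are bounded, continuous, positive solutions of \eqref{KPP}, then $u\leq v$.
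\end{lemma}
\begin{proof}
Let $\gamma:=\max\{1,\max_Ku/v\}$ and $w:=u-\gamma v$, so that $w\leq0$ on $K$. If $w<0$ in $\R^N$, then $\gamma=1$ and we are done. Otherwise, since $w\leq u$ and $u\in C_0(\R^N)$ by Lemma~\ref{LE:UP}, the function $w$ attains a nonnegative global maximum at some point $x_0$. Either $x_0\in K$ and $w(x_0)=0$, or $a(x_0)<0$. In both cases $a(x_0)w(x_0)\leq0$. Therefore, at $x_0$,
$$ 0\geq Lw+aw=u^2-\gamma v^2\geq u^2-\gamma^2v^2\geq0. $$
Equality holds throughout, so $\gamma=1$ and $\max w=w(x_0)=0$.
\end{proof}

\begin{remark}\label{RE:MIN}
One may take for $v$ any positive measurable function, bounded or not, which solves \eqref{KPP} at every point. Indeed, the quadratic formula shows that $v=\sup_nT(\min\{v,n\})$ is lower semicontinuous. The two maxima above are then still attained, and the proof is unchanged.
\end{remark}

\subsection{Proof of Theorem~\ref{THEO}}\label{SE:PROOF}
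We construct a nonnegative solution for every $\eps$, compute its limit, and deduce that it is nontrivial for small $\eps$.

\medskip
\noindent\emph{Step 1. Construction of a solution and lower bound}
\smallskip

By Lemma~\ref{LE:T}, the constant function $M$ satisfies $TM\leq M$. Hence the iterates $T^jM$ decrease to a function $u_\eps$ with $0\leq u_\eps\leq M$. By dominated convergence $u_\eps=Tu_\eps$, so $u_\eps$ is a continuous solution of \eqref{KPP}. We claim that
\begin{equation}\label{lower}
u_\eps(z)\geq b:=\min_{Q_r(z)}a^+-\lambda_{\eps,r}\quad\text{for all }z\in\R^N\text{ and }r>0.
\end{equation}
We may suppose that $b>0$, in which case $a\geq b+\lambda_{\eps,r}$ on $Q_r(z)$. The function $\psi:=b\,\varphi_r(\cdot-z)$ vanishes outside this cube, so Lemma~\ref{LE:COS} gives
$$ L\psi+\psi(a-\psi)\geq\psi\,(a-\lambda_{\eps,r}-b)\geq0\text{ in }\R^N. $$
Thus $\psi\leq T\psi$, by Lemma~\ref{LE:T} where $\psi>0$ and trivially elsewhere. Since $\psi\leq M$, induction gives $\psi\leq T^jM$ for all $j$. Hence $u_\eps(z)\geq\psi(z)=b$.

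\medskip
\noindent\emph{Step 2. Asymptotics}
\smallskip

Let $\omega(r):=\sup\{|a^+(x)-a^+(z)|\,;\ z\in\R^N,\ x\in Q_r(z)\}$. By \eqref{upper} and \eqref{lower},
\begin{equation}\label{twosided}
-\omega(r)-\lambda_{\eps,r}\leq u_\eps-a^+\leq\omega(r)+\sqrt{M\lambda_{\eps,r}}\quad\text{in }\R^N.
\end{equation}
The quantity $\eps^{-m}\min\{1,\eps^2|y|^2/r^2\}$ is at most $|y|^m/r^m$, and it tends to $0$ with $\eps$ because $m<2$. By \eqref{HYP:m} and dominated convergence,
\begin{equation}\label{small}
\lim_{\eps\to0^+}\lambda_{\eps,r}=0\quad\text{for every }r>0.
\end{equation}
Also, $\omega(r)\to0$ as $r\to0^+$, since $a^+$ is continuous with compact support. Letting first $\eps\to0^+$ and then $r\to0^+$ in \eqref{twosided}, we conclude that $u_\eps\to a^+$ uniformly in $\R^N$.

\medskip
\noindent\emph{Step 3. Positivity and uniqueness}
\smallskip

As $a^+\not\equiv0$, Step~2 shows that $u_\eps\not\equiv0$ for all small $\eps$. Then $u_\eps>0$ by Lemma~\ref{LE:POS}, and $u_\eps\in L^1\cap C_0(\R^N)$ by Lemma~\ref{LE:UP}. Any nontrivial nonnegative bounded solution is positive and continuous by Lemma~\ref{LE:POS}, so it equals $u_\eps$ by Lemma~\ref{LE:COMP}, applied in both directions. Theorem~\ref{THEO} is proved. \qed

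\appendix
\section{}

Whether \eqref{HYP:m} is sharp was left open in \cite[Remark 1.2]{Br}. The exact condition turns out to be slightly weaker. The proof of its necessity starts from the energy computation of \cite[Proposition A.1]{Br}, which we apply to the solution itself instead of a fixed sub-solution.

\begin{prop}
Under \eqref{HYP:a} and \eqref{HYP:J}, and for $0\leq m<2$, the following are equivalent:
\begin{enumerate}
\item[(i)] $h(R):=R^m\int_{|y|>R}J(y)\dd y$ tends to $0$ as $R\to\infty$;
\item[(ii)] the conclusion of Theorem~\ref{THEO} holds;
\item[(iii)] for all small $\eps$, \eqref{KPP} has a bounded positive solution $u_\eps$, and $\liminf_{\eps\to0^+}u_\eps\geq a^+$ everywhere.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose (i). Then $h$ is bounded, and Fubini's theorem gives
$$ \lambda_{\eps,r}=\frac{2}{r^m}\int_0^1s^{1-m}\,h\Big(\frac{rs}{\eps}\Big)\dd s. $$
So \eqref{small} holds by dominated convergence. As \eqref{HYP:m} served only to prove \eqref{small}, we get (ii). Clearly (ii) implies (iii).

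Suppose (iii). By Lemmata~\ref{LE:POS} and \ref{LE:UP}, $u_\eps\in L^1\cap C_0(\R^N)$. Evaluating \eqref{KPP} at a maximum point gives $u_\eps\leq M$, and then $\|u_\eps\|_{L^2}^2\leq M^2|K|$ by \eqref{integral}. Testing \eqref{KPP} against $u_\eps$ yields
\begin{equation}\label{energy}
\frac{1}{2\eps^m}\int_{\R^N}J_\eps(y)\|u_\eps(\cdot+y)-u_\eps\|_{L^2}^2\dd y=\int_{\R^N}u_\eps^2(a-u_\eps)\leq M^2\int_K(a-u_\eps)^+,
\end{equation}
and the right-hand side tends to $0$ by (iii) and dominated convergence.

Let $D>0$ be the diameter of $K$. If $|y|>D$, the sets $K+jy$ with $j=0,1,2,\dots$ are disjoint, so by telescoping and the Cauchy-Schwarz inequality
$$ \int_Ku_\eps^2=\sum_{j\geq0}\int_{K+jy}\big(u_\eps^2-u_\eps(\cdot+y)^2\big)\leq2M|K|^{1/2}\,\|u_\eps(\cdot+y)-u_\eps\|_{L^2}. $$
By Fatou's lemma, $\liminf_{\eps\to0^+}\int_Ku_\eps^2\geq\int_Ka^2>0$. Hence there is $\kappa>0$ such that $\|u_\eps(\cdot+y)-u_\eps\|_{L^2}^2\geq2\kappa$ for all $|y|>D$ and all small $\eps$. The left-hand side of \eqref{energy} is then at least $\kappa D^{-m}h(D/\eps)$, and (i) follows.
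\end{proof}

\begin{remark}
Let $0<m<2$. If $J(y)$ is comparable to $|y|^{-N-m}$ at infinity, the conclusion of Theorem~\ref{THEO} fails. If it is comparable to $|y|^{-N-m}/\log|y|$, the conclusion holds, although the moment of order $m$ is infinite.
\end{remark}

\end{document}
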